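\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Coalescing diffusion particles with a mass-dependent rate:\\
a necessary and sufficient condition for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konarovskyi constructed a system of coalescing particles that start from all points of an interval and in which a cluster of mass $r$ diffuses at rate $1/r$. We determine all monotone rates $\sigma^2(r)$ for which such a system exists. The answer is a pair of integral tests; for $\sigma^2(r)=r^{-\alpha}$ it is $-2<\alpha<2$. Existence extends to Borel rates lying between two admissible monotone ones. We also compute exactly the mean occupation measure of the clusters, which is the same for every solution.
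\end{abstract}

\section{Introduction and statement of main results}

We study particles that leave every point of $[0,1]$ at time zero, diffuse on the line and merge on contact. Mass is spread uniformly at the start and is added up at each merger. A cluster of mass $r$ diffuses at rate $\sigma^2(r)$. We ask for which functions $\sigma$ such a system exists. Every particle is born with zero mass, so two things can go wrong. Light particles may be too fast to have a finite variance, or too slow ever to collect any mass.

A constant $\sigma$ gives the Arratia flow~\cite{A}. The rate $\sigma^2(r)=1/r$ gives the modified Arratia flow, whose existence is the main theorem of Konarovskyi~\cite{K1}. That theorem was extended in~\cite{K2} to initial mass distributions with a moment of order greater than two. The flow has since been related to the Wasserstein diffusion~\cite{KR} and to conditioned Brownian motions~\cite{KM}, and a version with fragmentation has been built~\cite{K3}. All these works concern the rate $1/r$. Rates $r^{-\alpha}$ have been studied in the lattice cluster-cluster model, where particles start with unit mass. In dimension one, at density less than one, cluster sizes grow on the scale $t^{1/(\alpha+2)}$ for $\alpha>-2$; see Berger, Procaccia and Sharon~\cite{BPS} and the discussion in~\cite{BPSS}. Thus the exponent $-2$ is already known from the behaviour at large scales.

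We use the martingale description of~\cite{K1}, with a general rate.

\begin{dfn}
Let $\sigma:(0,1]\to(0,\infty)$ be a Borel function. A $\sigma$-flow is a random element $\{y(u,t),\ u\in[0,1],\ t\ge0\}$ of the Skorohod space $D([0,1],C[0,\infty))$ with the following properties, where $\tau_{u,v}=\inf\{t:\ y(u,t)=y(v,t)\}$ and $m(u,t)=\Leb\{v:\ \tau_{u,v}\le t\}$.
\begin{enumerate}
\item[(C1)] Each $y(u,\cdot)$ is a continuous square integrable martingale in the filtration $(\F_t)$ generated by $y$.
\item[(C2)] $y(u,0)=u$ for all $u$.
\item[(C3)] $y(u,t)\le y(v,t)$ for $u<v$ and $t\ge0$.
\item[(C4)] For each $u$, almost surely, $m(u,t)>0$ for all $t>0$ and
$$\langle y(u,\cdot)\rangle_t=\int_0^t\sigma^2(m(u,s))\,ds.$$
\item[(C5)] $\langle y(u,\cdot),y(v,\cdot)\rangle_{t\wedge\tau_{u,v}}=0$ for all $u,v$ and $t\ge0$.
\end{enumerate}
\end{dfn}

For $\sigma^2(r)=1/r$ the positivity of the mass follows from the finiteness of the integral, and these are the conditions of~\cite[Theorem~1.1]{K1}. Our main result is the following characterization.

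\begin{thm}\label{main}
Let $\sigma:(0,1]\to(0,\infty)$ be monotone. A $\sigma$-flow exists if and only if
\begin{equation}\label{U}
\int_0^1\sigma(r)\,dr<\infty
\end{equation}
and
\begin{equation}\label{L}
\int_0^{1/2}\left(\frac1{\ln(1/r)}\int_r^1\frac{ds}{\sigma(s)}\right)^2\frac{dr}{r}<\infty .
\end{equation}
If either condition fails, then (C1)--(C5) cannot hold on any time interval $[0,T]$, $T>0$.
\end{thm}

For $\sigma^2(r)=r^{-\alpha}$ a flow therefore exists exactly when $-2<\alpha<2$. The theorem of~\cite{K1} is the case $\alpha=1$. If $\sigma$ is monotone and $\sigma^2(r)=r^2\ln^\beta(1/r)$ near zero, a flow exists exactly when $\beta>1$. When \eqref{L} fails we prove more: even if zero masses are allowed, no particle can ever move (Proposition~\ref{frozen}).

Condition \eqref{L} is not the one suggested by scaling. A cluster of mass $r$ typically needs time $r^2/\sigma^2(r)$ to double its mass. Summing over dyadic scales leads to the Osgood-type condition $\int_0^1 r\sigma^{-2}(r)\,dr<\infty$. This implies \eqref{L}, by Hardy's inequality in the variable $\ln(1/r)$, but it is strictly stronger. For example, if $\sigma(r)=2^{-2^j}$ on $(2^{-2^{j+1}},2^{-2^j}]$, then the Osgood integral diverges, while $\int_r^1ds/\sigma(s)=O(\ln\ln(1/r))$ and \eqref{L} holds. The reason is that the system can be started by exceptionally fast clusters, which then absorb the others. This resembles explosion in first-passage percolation on trees~\cite{PP,ADGO}.

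The existence part requires neither monotonicity nor continuity of the rate. Moreover, \eqref{U} is needed only for the two extreme particles.

\begin{thm}\label{borel}
Let $\sigma$ be a Borel function bounded on compact subsets of $(0,1]$. Suppose that $\sigma\ge\sigma_-$, where $\sigma_-$ is positive, non-decreasing and satisfies \eqref{L}.
\begin{enumerate}
\item[(a)] There is a family of processes $y(u,\cdot)$, $u\in(0,1)$, c\`adl\`ag in $u$ with values in $C[0,\infty)$, which satisfies (C1)--(C5) for $u,v\in(0,1)$.
\item[(b)] If also $\sigma\le\sigma_+$, where $\sigma_+$ is non-increasing and satisfies \eqref{U}, then a $\sigma$-flow exists.
\end{enumerate}
\end{thm}

Uniqueness in law was conjectured in~\cite{K1} for the rate $1/r$. We do not settle this conjecture. We do show that (C1)--(C5) determine the mean occupation measure of the clusters. Let $\mathcal C_t$ be the set of pairs $(a,b)$, $0<a<b<1$, which are the endpoints of a maximal interval of constancy of $y(\cdot,t)$.

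\begin{thm}\label{occ}
Let $\sigma$ and $1/\sigma$ be bounded on compact subsets of $(0,1]$. For every $\sigma$-flow and every Borel function $f\ge0$,
$$
\E\int_0^\infty\sum_{(a,b)\in\mathcal C_t}f(a,b)\,dt=\iint_{0<a<b<1}\frac{f(a,b)}{\sigma^2(b-a)}\,da\,db .
$$
\end{thm}

For instance, in the modified Arratia flow $y(\cdot,t)$ is a step function~\cite[Lemma~3.1]{K1}, and the number $N(t)$ of its values satisfies $\E\int_0^\infty(N(t)-2)^+dt=1/6$. The formula is similar in spirit to the constant flux relation for aggregation with a source~\cite{CRZ}.

The paper is organized as follows. In Section~\ref{s2} we prove Theorem~\ref{borel} by passing to the limit in finite systems. This scheme, the comparison of the distance between two particles with a Wiener process, and the three-point inequality in Lemma~\ref{basic} come from~\cite{K1}. The main new step is a multiscale argument in Section~\ref{s22}, which shows under \eqref{L} that masses become positive at once. In Section~\ref{s3} we prove that both conditions are necessary and complete the proof of Theorem~\ref{main}. Theorem~\ref{occ} is proved in Section~\ref{s4}. Two elementary facts about \eqref{L} are collected in the appendix.

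\section{Construction of the system}\label{s2}

Throughout the paper $r_k=2^{-k}$, $\|\cdot\|$ is the supremum over $t\ge0$, and filtrations are augmented in the usual way. In this section $\sigma$ is as in Theorem~\ref{borel}. We put $U=(0,1)$ in case (a) and $U=[0,1]$ in case (b).

We use Knight's theorem~\cite[Chapter~V, \S1]{RY}: finitely many pairwise orthogonal continuous local martingales $M_i$ vanishing at zero can be written, on an extended probability space, as $M_i=w_i(\langle M_i\rangle)$ with independent Wiener processes $w_i$. In particular, let $G\ge0$ be a continuous martingale with $G(0)\le x$. It stays at zero after reaching it, so $\langle G\rangle_\infty$ is at most the time at which its Wiener process reaches $-x$. By the reflection principle,
\begin{equation}\label{hit}
\p\{\langle G\rangle_\infty\ge s\}\le\frac{x}{\sqrt s},\qquad \E\big(\langle G\rangle_\infty\wedge s\big)\le2x\sqrt s .
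\end{equation}
The same holds conditionally after a stopping time.

\subsection{A finite system of particles}

Let $n$ be a power of $2$. For a function $f$ on $(0,1]$ let $[f]_n$ be equal to the mean of $f$ on each interval $[j/n,(j+1)/n)$, $1\le j<n$, and let $[f]_n(1)=f(1)$. Put $\sigma_n^2=[\sigma^2]_n$. At the points $j/n$ we have $\sigma_n\ge\sigma_-$, and in case (b) also $\sigma_n\le\sigma_+$.

Start particles of mass $1/n$ at the points $j/n$, $1\le j\le n$. Between collisions, let the clusters move as independent Wiener processes, a cluster of mass $r$ having rate $\sigma_n^2(r)$. Merge clusters when they collide. Let $y_n(u,\cdot)$ be the path of the $j$th particle for $u\in[(j-1)/n,j/n)$, and the path of the last one for $u=1$. We identify a cluster with its interval of labels $u$. The mass $m_n(u,t)$ is then the length of the cluster containing $u$. The $y_n(u,\cdot)$ are ordered square integrable martingales with $0\le y_n(u,0)-u\le1/n$, and
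\begin{equation}\label{cov}
d\langle y_n(u,\cdot),y_n(v,\cdot)\rangle_t=\sigma_n^2(m_n(u,t))\,\I_{\{y_n(u,t)=y_n(v,t)\}}\,dt .
\end{equation}

We call $y_n(v,\cdot)-y_n(u,\cdot)$ the \emph{gap} over $[u,v]$. Until it vanishes, its rate is the sum of the rates of the two particles. If $v-u$ is a multiple of $1/n$, it starts from at most $v-u$. For $u_1<u_2\le u_3<u_4$, formula \eqref{cov} shows that the gaps $G$ over $[u_1,u_2]$ and $G'$ over $[u_3,u_4]$ satisfy
\begin{equation}\label{prod}
d\langle G,G'\rangle_t=-\sigma_n^2(m_n(u_2,t))\,\I_{\{y_n(u_1,t)<y_n(u_2,t)=y_n(u_3,t)<y_n(u_4,t)\}}\,dt .
\end{equation}
Since $GG'\ge0$, it follows that
\begin{equation}\label{green}
\E\,|\langle G,G'\rangle_\infty|\le G(0)G'(0).
\end{equation}
Gaps of a $\sigma$-flow are also non-negative martingales and are absorbed at zero. Hence \eqref{cov}--\eqref{green}, without the index $n$, hold for every $\sigma$-flow.

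\begin{lem}\label{basic}
Let $u\in[0,1]$, $t>0$ and $r=r_k$ with $k\ge1$.
\begin{enumerate}
\item[(i)] The quantity $\E\int_0^t\sigma_n^2(m_n(u,s))\I_{\{m_n(u,s)<r\}}ds$ is at most $r^2$ if $r<u\wedge(1-u)$. In case (b) it is at most $8\sqrt t\int_0^r\sigma_+(s)\,ds$ for every $u$.
\item[(ii)] If $r\le j/n<1$, then $\E\int_0^t\I_{\{m_n(u,s)=j/n\}}ds\le C(r,t)/n$.
\item[(iii)] Gaps $G,G'$ over two adjacent intervals satisfy $\p\{\|G\|>\lambda,\ \|G'\|>\lambda\}\le G(0)G'(0)/\lambda^2$ for all $\lambda>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $r>1/n$. While $m_n(u,s)<r$, the gaps over $[u-r,u]$ and $[u,u+r]$ are positive, so the first bound follows from \eqref{green}. For the second, let $l\ge k$ with $r_l>1/n$, and let $G$ be the gap over an interval of length $r_l$ with endpoint $u$. Then
$$
\int_0^t\sigma_n^2(m_n(u,s))\I_{\{r_{l+1}\le m_n(u,s)<r_l\}}ds\le\langle G\rangle_\infty\wedge t\sigma_+^2(r_{l+1}).
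$$
By \eqref{hit} the mean is at most $2r_l\sqrt t\,\sigma_+(r_{l+1})\le8\sqrt t\int_{r_{l+2}}^{r_{l+1}}\sigma_+(s)\,ds$. Sum over $l$.

(ii) Consider a possible cluster of mass $j/n$ containing neither the first nor the last particle. The two gaps bounding it start from $1/n$, so by \eqref{green} its mean lifetime is at most $n^{-2}\sigma_-^{-2}(r)$. There are fewer than $n$ such clusters. Each of the two remaining clusters is bounded by a gap which starts from $1/n$ and has rate at least $\sigma_-^2(r)$ while the cluster exists. By \eqref{hit}, its mean lifetime within $[0,t]$ is at most $2\sqrt t/(n\sigma_-(r))$.

(iii) We argue as in~\cite[Lemma~2.2]{K1}. Stop each gap at the first time it is at least $\lambda$. By \eqref{prod}, the product of the stopped gaps is a non-negative supermartingale. On the event in question it is eventually at least $\lambda^2$.
\end{proof}

\subsection{Growth of the masses}\label{s22}

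\begin{prp}\label{growth}
For every $t>0$,
$$\lim_{r\to0}\ \limsup_{n\to\infty}\ \sup_{u\in[0,1]}\p\{m_n(u,t)<r\}=0 .$$
\end{prp}

In this subsection we omit the index $n$ from $y_n$ and $m_n$, and write $z(u,t)=y(u,t)-u$. The letters $r$ and $R$ denote powers of $1/2$, and $C$ denotes absolute constants. For a closed interval $W\subset[0,1]$ put
$$
\theta(W,r)=\inf\{t:\ m(v,t)\ge r\text{ for some }v\in W\}.
$$
The first lemma says that a particle cannot travel far while all clusters near it are light.

\begin{lem}\label{displ}
Let $r\ge1/n$, let $K\ge2$ be even, and let $W=[u-Kr,u+Kr]\subset[0,1]$. Then
$$
\p\{|z(u,t)|>3Kr\text{ for some }t\le\theta(W,r)\}\le4\cdot2^{-K/2}.
$$
\end{lem}

\begin{proof}
Stop all processes at $\theta(W,r)$. Before this time the points $v_i=u+ir$, $0\le i<K$, lie in different clusters, so the martingales $M_i=y(v_i,\cdot)-y(v_i,0)$ are pairwise orthogonal. If $z(u,t)>3Kr$, then $M_i(t)\ge2Kr$ for every $i$, by monotonicity.

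The probability that some $M_i$ reaches $2Kr$ while $\langle M_i\rangle\le2r^2$ is at most $Ke^{-K^2}\le2^{-K/2}$. If this does not happen and $z(u,t)>3Kr$, then each of the $K/2$ gaps over $[v_{2i},v_{2i+1}]$ has quadratic variation larger than $4r^2$. These gaps are pairwise orthogonal and start from at most $r$. By Knight's theorem and the argument for \eqref{hit}, this has probability at most $2^{-K/2}$. The event $z(u,t)<-3Kr$ is treated in the same way with $v_i=u-ir$.
\end{proof}

The next lemma lets $N$ clusters of mass $r$ make independent attempts to reach mass $R$.

\begin{lem}\label{step}
Let $K\ge2$ be even, $Kr\le R$ and $N\ge2$. Let $V_1,\dots,V_N$ be closed dyadic intervals of length $4R$, at mutual distances at least $R$, contained in a closed interval $W\subset[0,1]$. Put
$$
L=\int_r^R\frac{ds}{\sigma_-(s)}+\frac{17Kr}{\sigma_-(r)},\qquad \delta=\frac{2L^2}{\ln N}.
$$
Then
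$$
\p\Big\{\theta(W,R)>\max_i\theta(V_i,r)+\delta\Big\}\le e^{-\sqrt N/4}+\frac{16NR}{r}\,2^{-K/2}.
$$
\end{lem}

\begin{proof}
Write $\theta=\theta(W,R)$ and $\theta_i=\theta(V_i,r)$. We may assume $R>1/n$, since otherwise $\theta=0$.

On $\{\theta_i<\infty\}$ let $p_i$ be the leftmost point of $V_i$ with $m(p_i,\theta_i)\ge r$. Let $J_i=(p_i,p_i+R]$ if $p_i$ lies in the left half of $V_i$, and $J_i=(p_i-R,p_i]$ otherwise. For $t\ge\theta_i$ define the finite sum
$$
Y_i(t)=\sum_{v\in J_i}f(|v-p_i|)\,\big(y(v,t)-y(v-,t)\big)\ge0,\qquad f(s)=\frac1{\sigma_-(s\vee r)} .
$$
This is a linear combination of particle positions with coefficients known at time $\theta_i$, and it involves only clusters meeting $V_i$. For $\theta_i\le t<\theta$ the cluster of $p_i$ has mass less than $R$, so exactly one of the jumps of $y(\cdot,t)$ bounding it lies in $J_i$. If this jump is at $v$, the position of the cluster enters $Y_i$ with coefficient $\pm f(|v-p_i|)$, and its mass is at least $|v-p_i|\vee r$. Different clusters move orthogonally, so
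\begin{equation}\label{unit}
d\langle Y_i\rangle_t\ge dt,\qquad\theta_i\le t<\theta .
\end{equation}

Let $\Gamma_i$ be the sum of the gaps over the two subintervals of length $Kr$ at the ends of $V_i$. Before $\theta$ no cluster meets two of the intervals $V_i$. Therefore the $2N$ martingales
$$
\Gamma_i(t\wedge\theta_i\wedge\theta)-\Gamma_i(0),\qquad\int_0^t\I_{\{\theta_i<s\le\theta\}}\,dY_i(s),\qquad 1\le i\le N,
$$
are pairwise orthogonal. Let $w_i$ and $w_i'$ be the corresponding independent Wiener processes. Let $E_i$ be the event that $w_i$ reaches $-3Kr$ before $3Kr$ and that $\min_{[0,\delta]}w_i'<-L$. A standard normal variable $\zeta$ satisfies $\p\{|\zeta|>x\}\ge\frac12e^{-x^2}$, so $\p(E_i)\ge\frac14N^{-1/2}$. The $E_i$ are independent, and the probability that none occurs is at most $e^{-\sqrt N/4}$.

We claim that, outside an event of probability at most $16NRr^{-1}2^{-K/2}$, for every $i$,
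\begin{equation}\label{start}
Y_i(\theta_i)\le L\quad\text{on }E_i\cap\{\theta_i<\theta\}.
\end{equation}
If $r<1/n$, then $\theta_i=0$, $p_i$ is the left end of $V_i$, and
$$Y_i(0)=\frac1n\sum_{j=1}^{nR}f(j/n)\le\int_0^Rf(s)\,ds\le L.$$
Now let $r\ge1/n$. Apply Lemma~\ref{displ} at the multiples $v$ of $r$ which lie in $V_i$ at distance at least $Kr$ from its ends. Outside an event of the stated probability, $|z(v,t)|\le3Kr$ for all $i$, all these $v$ and all $t\le\theta_i$. Since $\Gamma_i\ge0$ and $\Gamma_i(0)\le2Kr$, on $E_i\cap\{\theta_i<\theta\}$ we have $\Gamma_i(\theta_i)\le5Kr$. Monotonicity then gives $|z(\cdot,\theta_i)|\le8Kr$ on all of $V_i$. Thus, at time $\theta_i$, the sum of the jumps of $y$ in any subinterval of $J_i$ exceeds the length of that subinterval by at most $16Kr$. Since $f$ is non-increasing, integration over its level sets gives
$$
Y_i(\theta_i)\le\int_0^Rf(s)\,ds+16Krf(0)\le L .
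$$
This proves \eqref{start}.

Finally, suppose that $E_i$ occurs, \eqref{start} holds and $\theta>\theta_i+\delta$. By \eqref{unit}, $Y_i$ then takes a negative value in $[\theta_i,\theta_i+\delta]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
Put $a_l=r_l/\sigma_-(r_l)$ and
$$
S_k(h)=\sum_{l=k+1}^{k+h}a_l,\qquad\Theta(k)=\sum_{i\ge0}4^{-i}S_k(8\cdot4^i)^2 .
$$
By Lemma~\ref{sun}, $\liminf_{k\to\infty}\Theta(k)=0$.

Fix $k$. For $i\ge0$ let $k_i$ minimize $a_l$ over $k+4^i<l\le k+2\cdot4^i$, and put $R_i=r_{k_i}$. Then
\begin{equation}\label{fast}
a_{k_i}\le4^{-i}S_k(2\cdot4^i).
\end{equation}
For $i\ge1$ call a closed dyadic interval of length $4R_{i-1}$ an $i$-window. Its length is at most $r_k$. We apply Lemma~\ref{step} to an $i$-window $W$, taking every second $(i+1)$-window in $W$ as the intervals $V_1,\dots,V_N$, with
$$
R=R_i,\qquad r=R_{i+1},\qquad K=20\cdot4^i,\qquad N=N_i=\frac{R_{i-1}}{2R_i}\ge2^{4^i/2}.
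$$
The condition $Kr\le R$ holds because $R_i/R_{i+1}\ge2^{2\cdot4^i}$. By \eqref{fast} we have $L\le86\,S_k(8\cdot4^i)$, so the time $\delta=\delta_i$ of the lemma satisfies $\delta_i\le C4^{-i}S_k(8\cdot4^i)^2$.

Fix $i_0\ge1$ and an $i_0$-window $W^*$ containing $u$. For $i\ge i_0$ it contains at most $r_k/R_{i-1}\le2^{4^i/2}\le N_i$ of the $i$-windows. Also $r_k/R_{i+1}\le2^{8\cdot4^i}$. The probability that the event of Lemma~\ref{step} occurs for one of these $i$-windows is therefore at most
$$
N_ie^{-\sqrt{N_i}/4}+8\,\frac{r_k}{R_{i+1}}\,2^{-10\cdot4^i}\le C2^{-i}.
$$
We have $\theta(W,R_i)=0$ as soon as $R_i\le1/n$. Downward induction on $i$ shows that $\theta=\theta(W^*,R_{i_0})$ satisfies
\begin{equation}\label{seed}
\p\{\theta>C\Theta(k)\}\le C2^{-i_0}.
\end{equation}

It remains to let the heavy cluster absorb $u$. At time $\theta$ choose $p\in W^*$ with $m(p,\theta)\ge R_{i_0}$. After $\theta$ the gap between $u$ and $p$ has rate at least $\sigma_-^2(R_{i_0})$ until it vanishes. It is bounded by the gap over $W^*$, a martingale which starts from at most $r_k$ if $n\ge2^k$. By \eqref{hit} and \eqref{fast},
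$$
\p\{\theta\le t/2,\ m(u,t)<R_{i_0}\}\le\frac{r_k}{\sigma_-(R_{i_0})\sqrt{t/2}}\le2^{2\cdot4^{i_0}}a_{k_{i_0}}\sqrt{2/t}\le2^{2\cdot4^{i_0}}\sqrt{2\Theta(k)/t}.
$$
Given $\eps>0$, choose $i_0$ so that the right side of \eqref{seed} is below $\eps$. Then choose $k$ so that $C\Theta(k)\le t/2$ and the last bound is below $\eps$. We obtain $\p\{m(u,t)<R_{i_0}\}\le2\eps$ for all $u$ and all $n\ge2^k$.
\end{proof}

\subsection{Tightness and extension to the Skorohod space}

Fix $u\in U$ and $r=r_k$. Split $y_n(u,\cdot)-y_n(u,0)$ into the stochastic integrals of $\I_{\{m_n\ge r\}}$ and $\I_{\{m_n<r\}}$. The quadratic variation of the first part is Lipschitz, uniformly in $n$. That of the second part tends to zero in $L^1$ as $r\to0$, uniformly in $n$, by Lemma~\ref{basic}(i). Hence the processes $y_n(u,\cdot)$ are tight in $C[0,\infty)$, and for each $t$ the variables $y_n(u,t)^2$ are uniformly integrable.

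Let $Q$ be the set of dyadic points of $U$; note that $y_n$ is determined by its values on $Q$. Passing to a subsequence and using Skorohod's representation, we may assume that, almost surely, $y_n(q,\cdot)\to\tilde y(q,\cdot)$ in $C[0,\infty)$ for all $q\in Q$. The paths $\tilde y(q,\cdot)$ are ordered and $\tilde y(q,0)=q$.

\begin{lem}
Almost surely, the map $q\mapsto\tilde y(q,\cdot)$ has a right limit in $C[0,\infty)$ at every $u\in U\setminus\{1\}$ and a left limit at every $u\in U\setminus\{0\}$.
\end{lem}

\begin{proof}
Lemma~\ref{basic}(iii) passes to $\tilde y$ by Fatou's lemma. Take $\lambda=r_k^{1/4}$ and use the Borel--Cantelli lemma. Almost surely, for all large $k$, among any two adjacent dyadic intervals of length $r_k$ in $U$ at least one has a gap of norm at most $r_k^{1/4}$.

Let $q_k$ be the smallest multiple of $r_k$ greater than $u$. The intervals $[q_k-r_k,q_k]$ are nested, so the norms of their gaps are non-increasing. If these norms tend to zero, then $\tilde y(q_k,\cdot)$ is a Cauchy sequence. If not, then for large $k$ the gap over $[q_k,q_k+r_k]$ has norm at most $r_k^{1/4}$. Since $q_{k-1}\in\{q_k,q_k+r_k\}$, the sequence is again Cauchy. By monotonicity the right limit exists. Left limits are treated in the same way.
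\end{proof}

For $u<1$ let $y(u,\cdot)$ be the right limit of $\tilde y$ at $u$. In case (b) put $y(1,\cdot)=\tilde y(1,\cdot)$. Then $y$ is c\`adl\`ag in $u$ and satisfies (C2) and (C3).

By the maximal inequality, the gap over a dyadic interval $[q,q']$ exceeds $\lambda$ at some time with probability at most $(q'-q)/\lambda$. This holds for $y_n$ with $n$ large, and hence for $\tilde y$. Enclosing a fixed $u\in U$ in a short such interval, we see that $y_n(u,\cdot)\to y(u,\cdot)$ in probability in $C[0,\infty)$. By uniform integrability, $y_n(u,t)\to y(u,t)$ in $L^2$. Testing the martingale property against bounded continuous functions of finitely many past values gives (C1).

\subsection{Verification of conditions (C4) and (C5)}

Fix $u,v\in U$ and $t>0$. In this subsection $L^1$ means $L^1(\Omega\times[0,t],\p\otimes ds)$, and $m_n$, $m$ stand for $m_n(u,s)$, $m(u,s)$.

\begin{lem}\label{meet}
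We have $\I_{\{y_n(u,s)=y_n(v,s)\}}\to\I_{\{y(u,s)=y(v,s)\}}$ and $m_n\to m$ in $L^1$. Almost surely, $m(u,s)>0$ for all $s>0$.
\end{lem}

\begin{proof}
Let $G_n$ and $G$ be the gaps between $u$ and $v$ in $y_n$ and $y$, and let $\tau_n$ be the first zero of $G_n$. By \eqref{hit}, for $\eps,\delta,r>0$,
$$
\p\{0<G_n(s)\le\eps\}\le\p\{s<\tau_n\le s+\delta\}+\p\{m_n(u,s)<r\}+\frac{\eps}{\sigma_-(r)\sqrt\delta}.
$$
The integral in $s$ of the first term on the right is at most $\delta$. So Proposition~\ref{growth} gives
$$\lim_{\eps\to0}\limsup_{n\to\infty}\int_0^t\p\{0<G_n(s)\le\eps\}\,ds=0.$$
The first assertion now follows from
$$
|\I_{\{G_n=0\}}-\I_{\{G=0\}}|\le\I_{\{|G_n-G|>\eps\}}+\I_{\{0<G_n\le\eps\}}+\I_{\{0<G\le\eps\}} .
$$
Since $G$ is absorbed at zero, integration in $v$ gives $m_n\to m$. By Proposition~\ref{growth} again, $m>0$ almost everywhere. It remains to note that $m(u,s)$ is non-decreasing in $s$.
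\end{proof}

\begin{lem}\label{rate}
We have $\sigma_n^2(m_n)\to\sigma^2(m)$ in $L^1$.
\end{lem}

\begin{proof}
Let $\nu$ be the Lebesgue measure on $(0,1]$ plus a unit mass at $1$. Let $r=r_k$, and let $f\ge0$ be a bounded Borel function vanishing on $(0,r)$. For $n\ge2^k$ we claim that
\begin{equation}\label{kry}
\E\int_0^t[f]_n(m_n)\,ds\le C\int f\,d\nu,\qquad\E\int_0^tf(m)\,ds\le C\int f\,d\nu,
\end{equation}
with $C=C(r,t)$. The first bound is Lemma~\ref{basic}(ii). For continuous $f$ the second follows from it by Lemma~\ref{meet}. Using this with $r/2$ in place of $r$, we extend it to Borel $f$ by regularity of measures.

Put $h=\sigma^2\I_{[r,1]}$. For a continuous function $\varphi$ vanishing on $(0,r]$,
$$
|[h]_n(m_n)-h(m)|\le[\,|h-\varphi|\,]_n(m_n)+|[\varphi]_n(m_n)-\varphi(m)|+|h-\varphi|(m).
$$
The middle term tends to zero in $L^1$. By \eqref{kry}, the other two are small when $\varphi$ is close to $h$ in $L^1(\nu)$. Hence $\sigma_n^2(m_n)\I_{\{m_n\ge r\}}\to\sigma^2(m)\I_{\{m\ge r\}}$ in $L^1$, for every $r=r_k$. Taking differences and using monotone convergence, we see that the bounds of Lemma~\ref{basic}(i) hold for $y$ as well. They tend to zero with $r$, which proves the lemma.
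\end{proof}

\begin{proof}[Proof of Theorem~\ref{borel}]
By Lemmas~\ref{meet} and~\ref{rate}, the martingales $y_n(u,t)y_n(v,t)-\langle y_n(u,\cdot),y_n(v,\cdot)\rangle_t$ converge in $L^1(\p)$, for each $t$, to
$$
y(u,t)y(v,t)-\int_0^t\sigma^2(m(u,s))\I_{\{y(u,s)=y(v,s)\}}\,ds .
$$
As in the proof of (C1), the limit is an $(\F_t)$-martingale. So the last integral is $\langle y(u,\cdot),y(v,\cdot)\rangle_t$. Together with the positivity in Lemma~\ref{meet}, this gives (C4) and (C5).
\end{proof}

\section{Necessity of the integral conditions}\label{s3}

From now on $y$ is not assumed to be a limit of finite systems.

\begin{prp}\label{var}
Let $\sigma$ be non-increasing and let $y$ satisfy (C1)--(C5) on $[0,T]$. Then
$$\E\,(y(1,T)-y(0,T))^2\ge\frac{\sqrt T}2\int_0^1\sigma(r)\,dr .$$
In particular, \eqref{U} holds.
\end{prp}

\begin{proof}
Let $1/n\le\sqrt T\sigma(1)$ and let $G_j$ be the gap over $[(j-1)/n,j/n]$. While it is positive, the left particle has mass at most $j/n$, so the rate of $G_j$ is at least $\sigma^2(j/n)$. Thus $\langle G_j\rangle_T\ge H\wedge c$, where $c=T\sigma^2(j/n)$ and $H$ is the time at which the Wiener process of $G_j$ reaches $-1/n$. For a standard normal $\zeta$ and $x\le1$ we have $\p\{|\zeta|<x\}\ge x/2$. Hence
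$$
\E\,G_j(T)^2\ge c\,\p\{H>c\}\ge\frac{\sqrt T\,\sigma(j/n)}{2n}.
$$
Since $(y(1,T)-y(0,T))^2\ge\sum_jG_j(T)^2$, the result follows as $n\to\infty$.
\end{proof}

\begin{prp}\label{frozen}
Let $\sigma$ be non-decreasing, put $\sigma(0)=0$, and suppose that \eqref{L} fails. Let $y$ satisfy (C1)--(C3) and $d\langle y(u,\cdot)\rangle_t\le\sigma^2(m(u,t))\,dt$ for each $u$. Then almost surely $y(u,t)=u$ for all $u$ and $t$.
\end{prp}

\begin{proof}
Put $z(u,t)=y(u,t)-u$ and $a_l=r_l/\sigma(r_l)$. For $j\ge1$ let
$$
T_j=\inf\{t:\ \sup_u|z(u,t)|\ge r_{2^j+3}\}.
$$
We bound $T_j-T_{j+1}$ from below. Fix $j$, put $p=2^j+4$ and $q=2^{j+1}+3$, and let $\mathcal G$ be the set of multiples of $r_q$ in $[0,1]$. For $u\in\mathcal G$ and $p\le k\le q$ define
\begin{gather*}
I(u,t)=\{v\in\mathcal G:\ y(v,t)=y(u,t)\},\qquad h(u,t)=\max\{|z(v,s)|:\ v\in I(u,t),\ s\le t\},\\
s_k(u)=\inf\{t:\ h(u,t)\ge r_k\}.
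\end{gather*}
Gaps are absorbed at zero. So the sets $I(u,t)$ increase with $t$, the process $h(u,\cdot)$ is non-decreasing and right continuous, and the $s_k(u)$ are stopping times. For $v,v'\in I(u,t)$ we have $v'-v=z(v,t)-z(v',t)$. Therefore
\begin{equation}\label{light}
m(u,t)\le2h(u,t)+2r_q\le r_{k-2},\qquad t<s_k(u).
\end{equation}
For $p\le k<q$ let $O_k(u)$ be the event that $s_k(u)<\infty$ and that the oscillation of $y(u,\cdot)$ on $[s_{k+1}(u),s_k(u)]$ is at least $r_{k+1}$.

\emph{Step 1. If $T_j<\infty$, there is $u\in\mathcal G$ for which all the events $O_k(u)$ occur and $T_{j+1}\le s_q(u)\le s_p(u)\le T_j$.}

We construct points $u_k\in\mathcal G$ and times $t_k$ such that $t_k=s_k(u_k)$ and $|z(u_k,t_k)|=r_k$. Let $t_p$ be the first time at which $|z|$ reaches $r_p$ at a point of $\mathcal G$, and let $u_p$ be such a point. By monotonicity $\sup_{[0,1]}|z|\le\max_{\mathcal G}|z|+r_q$, so $t_p\le T_j$.

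Given $u_k$, let $t_k'=s_{k+1}(u_k)$. By continuity $|z(u_k,t_k')|\le r_{k+1}$, and so $t_k'<t_k$. Among the points of $I(u_k,t_k')$, let $u_{k+1}$ be one at which $|z|$ reaches $r_{k+1}$ first, and let $t_{k+1}\le t_k'$ be the time at which it does so. Then $t_{k+1}=s_{k+1}(u_{k+1})$ and
$$
I(u_{k+1},t_{k+1})\subset I(u_k,t_k')\subset I(u_k,t_k).
$$
Take $u=u_q$. For $k<q$ it belongs to $I(u_k,t_k')$, so from time $t_k'$ on it has the same path and the same function $h$ as $u_k$. Hence $s_k(u)=t_k$ and $|y(u,t_k)-y(u,t_k')|\ge r_k-r_{k+1}=r_{k+1}$. This gives $O_k(u)$. Finally, $s_q(u)=t_q\ge T_{j+1}$.

\emph{Step 2. The estimate for a fixed $u\in\mathcal G$.}
Write $s_k=s_k(u)$ and let $\lambda>0$. By \eqref{light}, the process
$$
e^{-\lambda^2(t-s_{k+1})/2}\cosh\frac{\lambda\,(y(u,t)-y(u,s_{k+1}))}{\sigma(r_{k-2})},\qquad s_{k+1}\le t\le s_k,
$$
is a supermartingale. On $O_k(u)$ the increment of $y$ in this formula reaches $r_{k+2}=r_{k-2}/16$ in absolute value. By optional stopping, on $\{s_{k+1}<\infty\}$,
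$$
\E\Big(e^{-\lambda^2(s_k-s_{k+1})/2}\,\I_{O_k(u)}\ \Big|\ \F_{s_{k+1}}\Big)\le2e^{-\lambda a_{k-2}/16}.
$$
Put
$$B_j=\frac1{16}\sum_{k=p}^{q-1}a_{k-2}=\frac1{16}\sum_{l=2^j+2}^{2^{j+1}}a_l .$$
Successive conditioning, with $\lambda=B_j/t$, gives for every $t>0$
$$
\p\{\text{all }O_k(u)\text{ occur and }s_p-s_q\le t\}\le2^qe^{-B_j^2/(2t)} .
$$

\emph{Step 3. Conclusion.}
Take $t=B_j^2/(4q)$ and sum over the at most $2^{q+1}$ points of $\mathcal G$. By Step~1,
$$
\p\{T_j<\infty,\ T_j-T_{j+1}\le B_j^2/(4q)\}\le2\,(4e^{-2})^q,
$$
which is summable in $j$. Since $\sigma$ is non-decreasing, $a_l\le2a_{l+1}$, and so $48B_j\ge\sum_{2^j<l\le2^{j+1}}a_l$. By Lemma~\ref{series}, $\sum_j2^{-j}B_j^2=\infty$. If $z$ is not identically zero, then $T_j<\infty$ for all large $j$ and the differences $T_j-T_{j+1}$ are summable. By the Borel--Cantelli lemma this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
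A positive constant satisfies both \eqref{U} and \eqref{L}. For sufficiency, apply Theorem~\ref{borel}(b) with $(\sigma_-,\sigma_+)=(\sigma,\sigma(1))$ if $\sigma$ is non-decreasing, and with $(\sigma_-,\sigma_+)=(\sigma(1),\sigma)$ if it is non-increasing.

Conversely, let (C1)--(C5) hold on $[0,T]$. If $\sigma$ is non-increasing, then \eqref{L} is automatic and \eqref{U} follows from Proposition~\ref{var}. If $\sigma$ is non-decreasing, then \eqref{U} is automatic. If \eqref{L} failed, Proposition~\ref{frozen} applied to $y(u,t\wedge T)$ would give $m(u,T)=0$, contrary to (C4).
\end{proof}

\section{Occupation measure of the clusters}\label{s4}

\begin{proof}[Proof of Theorem~\ref{occ}]
Let $0<u_1<u_2<u_3<u_4<1$. Let $G$, $G'$ and $G''$ be the gaps over $[u_1,u_2]$, $[u_3,u_4]$ and $[u_2,u_4]$. We first show that $\E\,G(t)G''(t)\to0$ as $t\to\infty$.

Let $E_\delta\in\F_1$ be the event that the masses of $u_1,u_2,u_4$ at time $1$ are at least $\delta$. On this event their rates after time $1$ lie between two positive constants. Let $\tau\ge1$ be the first time from $1$ on at which $GG''$ vanishes. By \eqref{prod} and \eqref{green}, $\E\,\tau\I_{E_\delta}<\infty$. Consequently the martingales $\I_{E_\delta}G(t\wedge\tau)$ and $\I_{E_\delta}G''(t\wedge\tau)$, $t\ge1$, converge in $L^2$. Their product $\I_{E_\delta}G(t)G''(t)$ therefore tends to zero in $L^1$. On the complement, the supermartingale property gives
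$$
\E\,G(t)G''(t)\I_{E_\delta^c}\le\E\,G(1)G''(1)\I_{E_\delta^c}.
$$
By (C4) the right side tends to zero with $\delta$. This proves the claim.

Since $G'\le G''$, also $\E\,G(t)G'(t)\to0$. So \eqref{green} is an equality for $G$ and $G'$:
$$
\E\int_0^\infty\sigma^2(m(u_2,t))\,\I_{\{y(u_1,t)<y(u_2,t)=y(u_3,t)<y(u_4,t)\}}\,dt=(u_2-u_1)(u_4-u_3).
$$
Define a measure on $\{0<a<b<1\}$ by
$$\mu(B)=\E\int_0^\infty\sum_{(a,b)\in\mathcal C_t\cap B}\sigma^2(b-a)\,dt .$$
The last identity shows that the area of the rectangle $[u_1,u_2]\times[u_3,u_4]$ lies between the $\mu$-measure of its interior and the $\mu$-measure of the closed rectangle. This holds for all such rectangles, so $\mu$ is the Lebesgue measure. Integrating $f(a,b)/\sigma^2(b-a)$ against $\mu$ gives the theorem.
\end{proof}

\appendix
\section{Some results about condition \eqref{L}}

Let $\sigma$ be positive and non-decreasing. Put $a_l=r_l/\sigma(r_l)$ and $A(k)=\sum_{l=1}^ka_l$.

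\begin{lem}\label{series}
Condition \eqref{L} is equivalent to each of the conditions
$$
\sum_{j\ge0}2^{-j}A(2^j)^2<\infty,\qquad\sum_{j\ge0}2^{-j}\big(A(2^{j+1})-A(2^j)\big)^2<\infty .
$$
\end{lem}

\begin{proof}
The function $\Lambda(r)=\int_r^1ds/\sigma(s)$ is decreasing, and $\frac12A(k-1)\le\Lambda(r_k)\le A(k)$. The measure $dr/(r\ln^2r)$ gives mass $2^{-j-1}/\ln2$ to $[r_{2^{j+1}},r_{2^j}]$. So \eqref{L} is equivalent to the first condition, which clearly implies the second. Conversely,
$$
2^{-j/2}\big(A(2^j)-A(1)\big)=\sum_{i<j}2^{-(j-i)/2}\cdot2^{-i/2}\big(A(2^{i+1})-A(2^i)\big),
$$
and convolution with a summable sequence is bounded on $\ell^2$.
\end{proof}

\begin{lem}\label{sun}
If \eqref{L} holds, then $\Theta(k)=\sum_{i\ge0}4^{-i}\big(A(k+8\cdot4^i)-A(k)\big)^2$ satisfies $\liminf_{k\to\infty}\Theta(k)=0$.
\end{lem}

\begin{proof}
We use the classical rising sun argument. Let $J=2^j$ and $b=A(4J)/J$. Let $k$ maximize $A(l)-bl$ over the integers $l\in[J,4J]$. For $2J<l\le4J$ we have $A(l)-bl<-bJ\le A(J)-bJ$, so $k\le2J$. Therefore $A(k+h)-A(k)\le bh$ for $h\le2J$, while $A(k+h)-A(k)\le A(2h)$ for $h>2J$. Splitting the sum accordingly, we get
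$$
\Theta(k)\le Cb^2J+\sum_{i:\ 8\cdot4^i>2J}4^{-i}A(16\cdot4^i)^2\le C\sum_{l\ge j}2^{-l}A(2^l)^2 .
$$
By Lemma~\ref{series} the right side tends to zero as $j\to\infty$.
\end{proof}

\end{document}
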